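\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}

\title[Hilbert-Samuel formula over a trivially valued field]
{A short proof of the Hilbert-Samuel formula for curves over a trivially valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the arithmetic Hilbert-Samuel theorem of Chen and Moriwaki for plurisubharmonic metrised $\R$-divisors on a curve over a trivially valued field. It uses the Riemann-Roch theorem and the computation of a plane area, and it involves no approximation of the divisor or of its Green function. We also recover their criteria of pseudo-effectivity and of effectivity up to $\R$-linear equivalence.
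\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Arakelov geometry, a Hilbert-Samuel theorem expresses the growth of the arithmetic degree of the spaces of sections of a metrised line bundle by an intersection number. Chen and Moriwaki \cite{CM} have built an intersection theory for curves over a trivially valued field, which play the role of arithmetic surfaces, and have proved such a theorem there. The purpose of this note is to show that their theorem follows directly from the definitions and from the Riemann-Roch theorem on the curve.

Let $k$ be any field, endowed with the trivial absolute value, and let $X$ be a regular integral projective curve over $k$. Let $X^{(1)}$ be the set of its closed points, and put $w_x=[k(x):k]$ for $x\in X^{(1)}$. The Berkovich space $X^{\mathrm{an}}$ is a compact tree. It is made of one branch for each $x\in X^{(1)}$, parametrised by $t\in[0,+\infty]$, and the branches meet at the root $\eta_0$, where $t=0$. Every neighbourhood of $\eta_0$ contains all but finitely many branches. A \emph{metrised $\R$-divisor} $\overline D=(D,g)$ consists of an $\R$-divisor $D$ and a \emph{Green function} $g$, whose restriction to the branch of $x$ has the form
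\[
g_x(t)=\ord_x(D)\,t+\varphi_x(t),
\]
where the $\varphi_x$ are the restrictions of one continuous function $\varphi_g:X^{\mathrm{an}}\to\R$. It defines ultrametric norms $\norm{\cdot}_{ng}$ on the spaces $H^0(nD)$. These norms and the notion of plurisubharmonicity are recalled in \S\ref{Sec:metrised}. The self-intersection number of $\overline D$ is
\begin{equation}\label{Equ:self}
(\overline D\cdot\overline D)=2g(\eta_0)\deg(D)-\sum_{x\in X^{(1)}}w_x\int_0^{+\infty}\varphi_x'(t)^2\dd t.
\end{equation}

\begin{theo}[Chen-Moriwaki]\label{Thm:HS}
Let $\overline D=(D,g)$ be a metrised $\R$-divisor on $X$ such that $g$ is plurisubharmonic. Then $(\overline D\cdot\overline D)$ is finite, and
\[
\lim_{n\to+\infty}\frac{-\ln\norm{s_1\wedge\cdots\wedge s_{r_n}}_{ng,\det}}{n^2/2}=(\overline D\cdot\overline D),
\]
where $(s_i)_{i=1}^{r_n}$ is any basis of $H^0(nD)$ over $k$.
\end{theo}

This contains the first theorem of \cite{CM}, where $\deg(D)>0$, and the case of degree zero treated in \cite[\S7]{CM}. The original proof constructs explicit orthogonal bases when $D$ is integral, $\varphi_g$ is constant on almost all branches, and a strict inequality between slopes holds. These restrictions are then removed in successive steps. The steps rely on a characterisation of plurisubharmonic Green functions and on the continuity of the $\chi$-volume, which is obtained from a concavity theorem and from the asymptotics of graded linear series. For ample line bundles, Hilbert-Samuel theorems in any dimension are due to Boucksom and Eriksson \cite{BE}, by means of Deligne pairings, and to Chen and Moriwaki \cite{CM2} over adelic curves.

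Our proof uses none of these results. For $\lambda<g(\eta_0)$, the ball of radius $\mathrm e^{-n\lambda}$ in $H^0(nD)$ is the complete linear series $H^0(n(D-B_\lambda))$, for an explicit effective $\R$-divisor $B_\lambda$. Plurisubharmonicity, read at the single point $\eta_0$, gives $\deg(B_\lambda)\leqslant\deg(D)$. By Riemann-Roch the ball therefore has codimension $n\deg(B_\lambda)+o(n)$. It remains to integrate in $\lambda$, and on each branch the integral of $\ord_x(B_\lambda)$ is $\frac12\int(\varphi_x')^2$.

Several ingredients come from earlier work. The computation of arithmetic volumes by integration along an $\R$-filtration goes back to Chen \cite{Chen} and to Boucksom and Chen \cite{BC}. The closest antecedent is Ohnishi's integral formula for the arithmetic volume over a trivially valued field \cite{Oh}, valid in any dimension, where small sections are described by a divisor of slopes. Propositions \ref{Pro:balls} and \ref{Pro:limit} and formula \eqref{Equ:vol} are forms of this idea for curves. Lemma \ref{Lem:area} is a variant of the identity for the Legendre transform in \cite[\S2.3]{CM}. Our contribution is to observe that these two ideas, joined by the bound on $\deg(B_\lambda)$, give the intersection number at once and in full generality.

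The divisors $B_\lambda$ also lead quickly to the second theorem of \cite{CM}. Set
\[
\mu_{\inf,x}(g)=\inf_{t>0}\frac{g_x(t)}{t},\qquad
\mu_{\inf}(g)=\sum_{x\in X^{(1)}}w_x\,\mu_{\inf,x}(g)\in\R\cup\{-\infty\}.
\]

\begin{theo}[Chen-Moriwaki]\label{Thm:eff}
Let $(D,g)$ be a metrised $\R$-divisor on $X$.
\begin{enumerate}
\item It is pseudo-effective if and only if $\mu_{\inf}(g)\geqslant0$.
\item It is $\R$-linearly equivalent to an effective metrised $\R$-divisor if and only if $\mu_{\inf,x}(g)\geqslant0$ for all but finitely many $x$ and, in addition, either $\mu_{\inf}(g)>0$ or $\sum_x\mu_{\inf,x}(g)\,x$ is a principal $\R$-divisor.
\end{enumerate}
\end{theo}

The second section contains the area computation, and the third one the form of the Riemann-Roch theorem that we need. In the fourth section we describe the balls of $H^0(nD)$. The fifth section proves Theorem \ref{Thm:eff}. The sixth one proves Theorem \ref{Thm:HS}, independently of the fifth. Throughout, $a_+$ stands for $\max\{a,0\}$.

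\section{Convex functions on a half line}

Let $\varphi:[0,+\infty]\to\R$ be continuous. For $\lambda<\varphi(0)$, put
\begin{equation}\label{Equ:beta}
\beta(\lambda)=\sup_{t>0}\frac{\lambda-\varphi(t)}{t}.
\end{equation}
The quotient tends to $-\infty$ as $t\to0$ and to $0$ as $t\to+\infty$, so that $0\leqslant\beta(\lambda)<+\infty$. The function $\beta$ is non-decreasing, and $\beta(\lambda)=0$ if $\varphi\geqslant\lambda$.

\begin{lemm}\label{Lem:area}
If $\varphi$ is convex on $\R_{>0}$, then the following equality holds in $[0,+\infty]$:
\[
\int_{-\infty}^{\varphi(0)}\beta(\lambda)\dd\lambda=\frac12\int_0^{+\infty}\varphi'(t)^2\dd t.
\]
\end{lemm}

\begin{proof}
As $\varphi$ is convex and bounded, its right derivative $\varphi'$ is non-decreasing and non-positive. The left-hand side is the area of the region
\[
\{(\lambda,p)\,:\,\lambda<\varphi(0),\ 0<p<\beta(\lambda)\}.
\]
Fix $p>0$. By \eqref{Equ:beta}, one has $p<\beta(\lambda)$ exactly when $\lambda>\varphi(t)+pt$ for some $t>0$. The slice of the region at height $p$ thus has length
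\[
\sup_{t>0}\big(\varphi(0)-\varphi(t)-pt\big)
=\sup_{t>0}\int_0^t\big(|\varphi'(u)|-p\big)\dd u
=\int_0^{+\infty}\big(|\varphi'(u)|-p\big)_+\dd u,
\]
the last equality holding because $|\varphi'|$ is non-increasing. We integrate over $p>0$ by Tonelli's theorem, using $\int_0^{+\infty}(a-p)_+\dd p=a^2/2$ for $a\geqslant0$.
\end{proof}

\section{Linear series on a curve}

An $\R$-divisor is a finite sum $A=\sum_x\ord_x(A)\,x$ with real coefficients, and its degree is $\sum_xw_x\ord_x(A)$. Each $s\in\Rat(X)^\times_\R:=\Rat(X)^\times\otimes_{\mathbb Z}\R$ defines a \emph{principal} $\R$-divisor $(s)$, which has degree $0$. We write
\[
H^0(A)=\{s\in\Rat(X)^\times\,:\,(s)+A\geqslant0\}\cup\{0\},\qquad h^0(A)=\dim_kH^0(A).
\]

\begin{lemm}\label{Lem:RR}
For any $\R$-divisor $A$, one has $\lim_{n\to+\infty}h^0(nA)/n=\deg(A)_+$.
\end{lemm}

\begin{proof}
Let $Z$ be a divisor with integer coefficients. The Riemann-Roch formula $\chi(\mathcal O_X(Z))=\deg(Z)+\chi(\mathcal O_X)$ \cite[Theorem 7.3.17]{Liu} gives $h^0(Z)\geqslant\deg(Z)+\chi(\mathcal O_X)$. If $h^0(Z)>0$, then $Z$ is linearly equivalent to an effective divisor, and restriction to that divisor gives $h^0(Z)\leqslant\deg(Z)+h^0(\mathcal O_X)$. Hence $h^0(Z)-\deg(Z)_+$ is bounded independently of $Z$. Take $Z=\lfloor nA\rfloor$, for which $H^0(Z)=H^0(nA)$ and $\deg(Z)=n\deg(A)+O(1)$.
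\end{proof}

\section{Metrised divisors over a trivially valued field}\label{Sec:metrised}

\subsection{Normed vector spaces}
Let $V$ be a $k$-vector space of finite dimension $r$ with an ultrametric norm. The \emph{determinant norm} of a non-zero element of $\Lambda^rV$ is the infimum of $\prod_i\norm{s_i}$ over its expressions as $s_1\wedge\cdots\wedge s_r$. Non-zero scalars do not change norms, so this number is the same for all non-zero elements. Its negative logarithm is the \emph{Arakelov degree}
\[
\adeg(V)=\sup\Big\{-\sum_{i=1}^r\ln\norm{s_i}\,:\,(s_i)_{i=1}^r\text{ a basis of }V\Big\},
\]
which is $0$ if $V=0$. The balls $V^u=\{s\,:\,\norm{s}\leqslant\mathrm e^{-u}\}$, $u\in\R$, form a finite chain of subspaces. Hence $V$ has an \emph{adapted} basis, that is, one containing a basis of each $V^u$.

\begin{lemm}\label{Lem:degree}
If $b\in\R$ is such that $-\ln\norm{s}\leqslant b$ for all non-zero $s\in V$, then
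\[
\adeg(V)=rb-\int_{-\infty}^b\dim_k(V/V^u)\dd u.
\]
\end{lemm}

\begin{proof}
For any basis one has $-\sum_i\ln\norm{s_i}=rb-\int_{-\infty}^b\#\{i:s_i\notin V^u\}\dd u$. The integrand is at least $\dim_k(V/V^u)$, with equality for all $u$ if the basis is adapted.
\end{proof}

\subsection{Norms and plurisubharmonicity}
We recall the definitions of \cite[\S5.1, \S6.4]{CM}. Let $(D,g)$ be a metrised $\R$-divisor. For $s\in\Rat(X)_\R^\times$, set
\begin{equation}\label{Equ:norm}
-\ln\norm{s}_g=\inf_{x\in X^{(1)}}\ \inf_{t>0}\ \big(g_x(t)+t\ord_x(s)\big),
\end{equation}
and let $\norm{0}_g=0$. Since $\varphi_g$ is bounded, $\norm{s}_g$ is finite exactly when $s$ lies in
\[
\Gamma(D)_\R^\times=\{s\in\Rat(X)^\times_\R\,:\,(s)+D\geqslant0\}.
\]
Applied to $(nD,ng)$, the formula defines an ultrametric norm $\norm{\cdot}_{ng}$ on $H^0(nD)$. Letting $t\to0$ shows that
\begin{equation}\label{Equ:top}
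-\ln\norm{s}_{ng}\leqslant ng(\eta_0)\qquad(s\neq0).
\end{equation}
The Green function $g$ is \emph{plurisubharmonic} if $\Gamma(D)^\times_\R$ is non-empty and
\begin{equation}\label{Equ:psh}
g_x(t)=\sup_{s\in\Gamma(D)_\R^\times}\big(-t\ord_x(s)-\ln\norm{s}_g\big)
\qquad(x\in X^{(1)},\ 0\leqslant t<+\infty).
\end{equation}

\subsection{Balls as complete linear series}
Let $g$ be any Green function of $D$, and let $\beta_x$ be the function attached to $\varphi_x$ by \eqref{Equ:beta}. For $\lambda<g(\eta_0)$, the set $\{\varphi_g>\lambda\}$ is a neighbourhood of $\eta_0$, so $\beta_x(\lambda)=0$ for all but finitely many $x$. Therefore
\[
B_\lambda:=\sum_{x\in X^{(1)}}\beta_x(\lambda)\,x
\]
is an effective $\R$-divisor. It is non-decreasing in $\lambda$, and it vanishes for $\lambda\leqslant\min\varphi_g$.

\begin{prop}\label{Pro:balls}
For $\lambda<g(\eta_0)$, $n\geqslant1$ and $s\in\Rat(X)^\times_\R$, one has
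\[
\norm{s}_{ng}\leqslant\mathrm e^{-n\lambda}\iff(s)+n(D-B_\lambda)\geqslant0.
\]
In particular, $H^0(nD)^{n\lambda}=H^0(n(D-B_\lambda))$.
\end{prop}

\begin{proof}
By \eqref{Equ:norm}, the left-hand condition says that, for all $x$ and all $t>0$,
\[
\ord_x(s)+n\ord_x(D)\geqslant n\,\frac{\lambda-\varphi_x(t)}{t}.
\]
Take the supremum over $t$.
\end{proof}

\section{Positivity}

This section is only needed for Theorem \ref{Thm:eff}. For a normed space $V$ as above, $\adeg_+(V)$ is the supremum of the Arakelov degrees of its subspaces. A metrised $\R$-divisor $(D,g)$ is \emph{big} if
\[
\avol(D,g):=\limsup_{n\to+\infty}\frac{\adeg_+(H^0(nD))}{n^2/2}>0,
\]
and \emph{pseudo-effective} if its sum with every big one is big. It is \emph{effective} if $D\geqslant0$ and $g\geqslant0$. The metrised $\R$-divisors which are \emph{$\R$-linearly equivalent} to it are obtained by adding $(s)$ to $D$ and $t\ord_x(s)$ to each $g_x(t)$, for some $s\in\Rat(X)^\times_\R$.

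Since $\mu_{\inf,x}(g)\leqslant\ord_x(D)$, the quantity $\deg(D)-\mu_{\inf}(g)$ is a sum of non-negative terms. From the definition, $\mu_{\inf}$ is monotone and superadditive in $g$. As $\varepsilon\downarrow0$, each $\mu_{\inf,x}(g+\varepsilon)$ decreases to $\mu_{\inf,x}(g)$, and so $\mu_{\inf}(g+\varepsilon)$ decreases to $\mu_{\inf}(g)$ by monotone convergence. Finally, $\mu_{\inf}(g-\lambda)$ equals $\deg(D-B_\lambda)$ for $\lambda<g(\eta_0)$, and $-\infty$ for $\lambda>g(\eta_0)$.

\begin{lemm}\label{Lem:big}
$(D,g)$ is big if and only if $\mu_{\inf}(g-\lambda)>0$ for some $\lambda>0$.
\end{lemm}

\begin{proof}
For linearly independent vectors $s_i$ of a normed space $V$, one has
\[
-\sum_i\ln\norm{s_i}\leqslant\int_0^{+\infty}\#\{i:s_i\in V^u\}\dd u\leqslant\int_0^{+\infty}\dim_k(V^u)\dd u,
\]
with equality for the vectors of an adapted basis which lie in $V^0$. So the last integral is $\adeg_+(V)$. By \eqref{Equ:top} and Proposition \ref{Pro:balls},
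\[
\adeg_+(H^0(nD))=n\int_0^{g(\eta_0)_+}h^0(n(D-B_\lambda))\dd\lambda.
\]
The integrand is at most $h^0(nD)=O(n)$, so Lemma \ref{Lem:RR} and dominated convergence give
\begin{equation}\label{Equ:vol}
\avol(D,g)=2\int_0^{+\infty}\mu_{\inf}(g-\lambda)_+\dd\lambda.
\end{equation}
The lemma follows, as $\mu_{\inf}(g-\lambda)$ is non-increasing in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:eff}]
(1) Suppose that $\mu_{\inf}(g)\geqslant0$, and let $(D',g')$ be big. For a suitable $\lambda>0$,
\[
\mu_{\inf}(g+g'-\lambda)\geqslant\mu_{\inf}(g)+\mu_{\inf}(g'-\lambda)>0,
\]
so the sum is big. Conversely, suppose that $(D,g)$ is pseudo-effective. Fix $y\in X^{(1)}$, and let $h$ be the Green function of the divisor $y$ with $\varphi_h=0$. For $\varepsilon>0$, the pair $(\varepsilon y,\varepsilon h+\varepsilon)$ is big because $\mu_{\inf}(\varepsilon h)=\varepsilon w_y>0$. Its sum with $(D,g)$ is then big, whence
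\[
0<\mu_{\inf}(g+\varepsilon h+\varepsilon)=\mu_{\inf}(g+\varepsilon)+\varepsilon w_y.
\]
Let $\varepsilon$ tend to $0$.

(2) We argue essentially as in \cite[\S6.2]{CM}. The metrised $\R$-divisor obtained from $(D,g)$ and $s$ is effective if and only if $\ord_x(s)+\mu_{\inf,x}(g)\geqslant0$ for all $x$. Since $\mu_{\inf,x}(g)\leqslant\ord_x(D)$, either side of the asserted equivalence forces $M=\sum_x\mu_{\inf,x}(g)\,x$ to be an $\R$-divisor, of degree $\mu_{\inf}(g)$. The question is then whether $M+(s)\geqslant0$ for some $s$. If $\deg(M)>0$, such an $s$ exists by Lemma \ref{Lem:RR}. If $\deg(M)\leqslant0$, the inequality $M+(s)\geqslant0$ means $M+(s)=0$, which can be achieved exactly when $M$ is principal.
\end{proof}

\section{Hilbert-Samuel formula}

Let $(D,g)$ be a metrised $\R$-divisor on $X$, and write $c=g(\eta_0)$.

\begin{prop}\label{Pro:limit}
If $\deg(D)\geqslant0$, then
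\[
\lim_{n\to+\infty}\frac{\adeg(H^0(nD))}{n^2/2}=2c\deg(D)-2\int_{-\infty}^c\min\{\deg(D),\deg(B_\lambda)\}\dd\lambda.
\]
\end{prop}

\begin{proof}
By \eqref{Equ:top}, Lemma \ref{Lem:degree} applies with $b=nc$. Substituting $u=n\lambda$ and using Proposition \ref{Pro:balls}, we get
\[
\frac{\adeg(H^0(nD))}{n^2}=c\,\frac{h^0(nD)}{n}-\int_{-\infty}^c\frac{h^0(nD)-h^0(n(D-B_\lambda))}{n}\dd\lambda.
\]
The integrand vanishes for $\lambda\leqslant\min\varphi_g$, and it lies between $0$ and the bounded quantity $h^0(nD)/n$. By Lemma \ref{Lem:RR} it converges pointwise to
\[
\deg(D)-\deg(D-B_\lambda)_+=\min\{\deg(D),\deg(B_\lambda)\}.
\]
The dominated convergence theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:HS}]
At $t=0$, equality \eqref{Equ:psh} reads $c=\sup_s(-\ln\norm{s}_g)$. For each $\lambda<c$ there is thus an $s\in\Gamma(D)^\times_\R$ with $\norm{s}_g\leqslant\mathrm e^{-\lambda}$. By Proposition \ref{Pro:balls} it satisfies $(s)+D\geqslant B_\lambda$, and taking degrees gives
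\[
0\leqslant\deg(B_\lambda)\leqslant\deg(D).
\]
By Proposition \ref{Pro:limit}, the limit in the theorem exists and is the real number
\[
2c\deg(D)-2\int_{-\infty}^c\deg(B_\lambda)\dd\lambda.
\]
Equality \eqref{Equ:psh} also shows that each $g_x$ is a supremum of affine functions, so each $\varphi_x$ is convex. Lemma \ref{Lem:area} then yields
\begin{equation}\label{Equ:energy}
2\int_{-\infty}^c\deg(B_\lambda)\dd\lambda
=2\sum_{x\in X^{(1)}}w_x\int_{-\infty}^c\beta_x(\lambda)\dd\lambda
=\sum_{x\in X^{(1)}}w_x\int_0^{+\infty}\varphi_x'(t)^2\dd t.
\end{equation}
The sum and the integral may be exchanged because the $\beta_x$ are non-negative, and vanish identically for $x$ outside the countable set $\bigcup_{m\geqslant1}\operatorname{Supp}(B_{c-1/m})$. In view of \eqref{Equ:self}, the limit is $(\overline D\cdot\overline D)$.
\end{proof}

\begin{rema}
The argument also measures the failure of the formula for other convex Green functions. Suppose that $\deg(D)\geqslant0$, that all $\varphi_x$ are convex, and that \eqref{Equ:self} is finite. Then \eqref{Equ:energy} still holds, and Proposition \ref{Pro:limit} gives
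\[
\lim_{n\to+\infty}\frac{\adeg(H^0(nD))}{n^2/2}-(\overline D\cdot\overline D)=2\int_{-\infty}^c\big(\deg(B_\lambda)-\deg(D)\big)_+\dd\lambda.
\]
The difference is non-negative. It vanishes exactly when $\deg(D-B_\lambda)\geqslant0$ for all $\lambda<c$, that is, when $\mu_{\inf}(g-c)\geqslant0$. If $\Gamma(D)_\R^\times\neq\emptyset$, the latter condition characterises the plurisubharmonic Green functions among the convex ones \cite[\S6.4]{CM}. One may compare this with the generalised Hodge index theorem and the numerical criterion of nefness on arithmetic surfaces in \cite{Mo}.
\end{rema}

\end{document}
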